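\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Decomposing digraphs under in- and out-degree constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Stiebitz's decomposition theorem has no analogue for the minimum semi-degree of digraphs, even if the two parts need not cover all vertices. For every $d$ we construct a strongly $d$-connected digraph in which every subdigraph of minimum semi-degree at least $2$ meets every directed cycle. We also construct Eulerian digraphs of arbitrarily large minimum semi-degree in which every subdigraph of minimum out-degree at least $2$ meets every subdigraph of minimum in-degree at least $2$. Together with a theorem of Wang and Zeng, this decides whether a degree threshold exists for every choice of positive in- and out-degree requirements on the two parts, apart from the cases equivalent to the problem of Alon and Stiebitz. We show that this last problem has a negative answer if the two parts are measured in two different digraphs, and we deduce consequences for edge-colored graphs.
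\end{abstract}

\section{Introduction}

Large minimum degree and large connectivity are properties that a graph can share out between two disjoint parts. Stiebitz \cite{St96} proved that a graph of minimum degree at least $s+t+1$ has a vertex partition into parts of minimum degrees at least $s$ and $t$. Thomassen \cite{Th83b} and Hajnal \cite{Ha} proved that every sufficiently highly connected graph splits into an $s$-connected and a $t$-connected part. It is natural to ask how much of this survives in digraphs.

Let $F(s,t)$ be the least $d$ such that every digraph of minimum out-degree at least $d$ has a vertex partition into two nonempty parts of minimum out-degrees at least $s$ and $t$. Put $F(s,t)=\infty$ if there is no such $d$. Stiebitz \cite{St95} and Alon \cite{Al96,Al06} asked whether $F(s,t)$ is always finite. Thomassen \cite{Th83a} showed that $F(1,1)=3$. More generally, out-degree $2k-1$ is conjectured to force $k$ disjoint cycles \cite{BT}, and this has now been proved asymptotically \cite{BWW} and for large $k$ \cite{AY}. Christoph, Petrova and Steiner \cite{CPS} reduced the general question to the finiteness of $F(2,2)$. Very recently, Wang and Zeng \cite{WZ} settled the case $t=1$ by proving that $2k-1\le F(k,1)\le 4k$ for $k\ge2$.

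Fujita, Li and Wang \cite{FLW} studied the same problem for the color degree of edge-colored graphs and related it to the digraph problem. They conjectured that minimum color degree $a+b+1$ gives a partition into parts of minimum color degrees at least $a$ and $b$, and proved this for $a=b=2$. (Their reduction, applied to the examples in \cite{WZ}, shows that the conjectured bound is too small when $b=2$ and $a\ge7$.)

The out-degree controls only one side of each vertex. In this paper we control both. For tournaments this causes no difficulty: Lichiardopol \cite{Li} proved the splitting theorem both for the out-degree and for the semi-degree. K\"uhn, Osthus and Townsend \cite{KOT} proved it for the strong connectivity of tournaments, and \cite{JGZ} treats digraphs in which every vertex has few non-neighbors. Partitions with mixed in- and out-degree requirements have been studied algorithmically for semicomplete digraphs \cite{BC,BY}. For regular digraphs of large degree, a partition with large semi-degrees is given by a routine application of the local lemma. We show that for general digraphs all of this fails at the first nontrivial value.

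We first fix some notation. All digraphs are finite and have no loops or parallel arcs, all subdigraphs are nonempty, and all cycles in digraphs are directed. An \emph{oriented graph} is a digraph without cycles of length $2$, and the \emph{girth} is the length of a shortest cycle. We write $\delta^+(D)$ and $\delta^-(D)$ for the minimum out- and in-degree of $D$, and $\delta^0(D)=\min\{\delta^+(D),\delta^-(D)\}$ for its \emph{minimum semi-degree}. A digraph is \emph{strongly $d$-connected} if it has more than $d$ vertices and remains strongly connected after the deletion of any set of fewer than $d$ vertices. This implies $\delta^0\ge d$. A digraph is \emph{Eulerian} if it is connected and each vertex has equal in- and out-degree. Two subdigraphs \emph{meet} if they have a common vertex.

Our first result shows that the theorem of Wang and Zeng has no analogue for the semi-degree.

\begin{theorem}\label{cycle}
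For all positive integers $d$ and $g$, there is a strongly $d$-connected digraph of girth at least $g$ in which every subdigraph of minimum semi-degree at least $2$ meets every cycle.
\end{theorem}

In particular, no assumption on the strong connectivity forces two vertex-disjoint strongly $2$-connected subdigraphs, or even one such subdigraph and a cycle avoiding it. So the theorems of Stiebitz, Thomassen and Hajnal fail for digraphs even when vertices may be discarded. The value $2$ is best possible, because these digraphs contain many disjoint cycles when $d$ is large.

One might hope to do better by asking each part for only one of the two degrees. Our main result shows that this fails too.

\begin{theorem}\label{main}
For every positive integer $d$, there is a strongly $d$-connected oriented graph in which every subdigraph of minimum out-degree at least $2$ meets every subdigraph of minimum in-degree at least $2$.
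\end{theorem}

The cause is not an imbalance between in- and out-degrees. In contrast with regular digraphs, we have the following.

\begin{theorem}\label{euler}
For every positive integer $d$, there is an Eulerian oriented graph with minimum semi-degree at least $d$ in which every subdigraph of minimum out-degree at least $2$ meets every subdigraph of minimum in-degree at least $2$.
\end{theorem}

Both theorems rest on a statement about out-degrees alone.

\begin{theorem}\label{pairs}
For every positive integer $d$, there is a digraph $D_1$ with $\delta^+(D_1)\ge d$ that has the following properties.
\begin{enumerate}
\item[(a)] There are pairwise disjoint pairs of vertices such that every subdigraph of $D_1$ of minimum out-degree at least $2$ contains both vertices of one of the pairs.
\item[(b)] There is a digraph $D_2$ on the same vertex set, with $\delta^+(D_2)\ge d$, such that every subdigraph of $D_1$ of minimum out-degree at least $2$ meets every cycle of $D_2$.
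\end{enumerate}
\end{theorem}

These results lead to a classification. Let $a=(a^+,a^-)$ and $b=(b^+,b^-)$ be pairs of positive integers. Let $h(a,b)$ be the least $d$ such that every digraph with $\delta^0\ge d$ contains vertex-disjoint subdigraphs $A$ and $B$ with
\[
\delta^+(A)\ge a^+,\qquad \delta^-(A)\ge a^-,\qquad \delta^+(B)\ge b^+,\qquad \delta^-(B)\ge b^-.
\]
Put $h(a,b)=\infty$ if there is no such $d$.

\begin{corollary}\label{class}
If $\max\{a^+,b^+\}\ge2$ and $\max\{a^-,b^-\}\ge2$, then $h(a,b)=\infty$. Otherwise, after reversing all arcs and exchanging $a$ and $b$ if necessary, we have $a=(s,1)$ and $b=(t,1)$ with $s\ge t$. In this case $h(a,b)\le4s$ if $t=1$, and $h(a,b)=F(s,t)$ if $t\ge2$.
\end{corollary}

Thus the question of Alon and Stiebitz is the only version of the problem that is left. We do not answer that question here, and we do not improve the known bounds on $F(k,1)$. Theorem~\ref{pairs}(b) does restrict how it can be answered: any proof that $F(2,2)$ is finite must use the fact that both parts are measured in the same digraph.

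Sections~\ref{s:cycle}, \ref{s:pairs}, \ref{s:main} and \ref{s:euler} contain the proofs of Theorems~\ref{cycle}, \ref{pairs}, \ref{main} and \ref{euler}, in this order. In Section~\ref{s:last} we prove Corollary~\ref{class} and return to edge-colored graphs. Throughout the proofs we assume, as we may, that $d\ge2$.

\section{Proof of Theorem~\ref{cycle}}\label{s:cycle}

We need the following result.

\begin{theorem}[Anbalagan, Huang, Lovett, Norin, Vetta and Wu \cite{AHL}]\label{dom}
For all positive integers $d$ and $g$, there is a digraph of girth at least $g$ in which every set of at most $d$ vertices has a common in-neighbor.
\end{theorem}

Wang and Zeng \cite{WZ} used such a digraph as the frame of their lower bound for $F(k,1)$, and we use it in the same way. The new ingredient is the gadget placed at each vertex of the frame, which makes the in-degree and out-degree conditions act together.

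\begin{proof}[Proof of Theorem~\ref{cycle}]
We may assume that $g\ge d$. Let $H$ be a strong component of the digraph in Theorem~\ref{dom} that no arc enters. Then $H$ also satisfies the conclusion of Theorem~\ref{dom}, and so it has at least two vertices. Take disjoint sets $X_x$ of $d^2$ vertices for $x\in V(H)$, and put
\[
U_x=\bigcup_{y\in N_H^+(x)}X_y .
\]

For each $x\in V(H)$ we add a gadget leading from $X_x$ to $U_x$. Let $T_1,\dots,T_\ell$ be all the $d$-element subsets of $U_x$. Put $X^0=U_x$ and $X^\ell=X_x$, and let $X^1,\dots,X^{\ell-1}$ be sets of $d^2$ new vertices. For $1\le i\le\ell$, take sets $P^i$, $Q^i$ and $S^i$ of $d^3$, $d^4$ and $d$ new vertices, respectively. Add arcs as follows.
\begin{enumerate}
\item[(1)] Each vertex of $X^i$ has $d$ out-neighbors in $P^i$, and each vertex of $P^i$ has one in-neighbor in $X^i$.
\item[(2)] Each vertex of $X^i$ has one out-neighbor in $S^i$, and each vertex of $S^i$ has $d$ in-neighbors in $X^i$.
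\item[(3)] Each vertex of $Q^i$ has one out-neighbor in $P^i$, and each vertex of $P^i$ has $d$ in-neighbors in $Q^i$.
\item[(4)] All arcs from $S^i$ to $Q^i$, from $Q^i$ to $T_i$, and from $P^i$ to $X^{i-1}$ are present.
\end{enumerate}
Let $D$ be the resulting digraph. Every vertex of $X_x$ receives at least $d$ arcs from the gadget of an in-neighbor of $x$. All other degrees can be read off from (1)--(4), and we get $\delta^0(D)\ge d$. The order $X^\ell,S^\ell,Q^\ell,P^\ell,X^{\ell-1},\dots,P^1,X^0$ shows that each gadget is acyclic. Hence every cycle of $D$ meets $X=\bigcup_xX_x$.

\begin{claim}\label{c:conn}
$D$ is strongly $d$-connected.
\end{claim}
\begin{proof}
Delete fewer than $d$ vertices, and call the resulting digraph $D'$. Since $\delta^0(D')\ge1$ and every cycle meets $X$, every vertex of $D'$ can reach $X$ and can be reached from $X$ in $D'$. In any gadget, a surviving vertex of $X^i$ with $i\ge1$ has a surviving out-neighbor in $P^i$, so it reaches all surviving vertices of $X^{i-1}$. Therefore each surviving vertex of $X_x$ reaches all surviving vertices of $U_x$. As $H$ is strongly connected, it reaches all surviving vertices of $X$.
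\end{proof}

\begin{claim}\label{c:and}
Let $K$ be a subdigraph with $\delta^0(K)\ge2$. If $K$ meets $X_x$, then $K$ meets every $d$-element subset of $U_x$.
\end{claim}
\begin{proof}
It suffices to show that if $K$ contains a vertex $v\in X^i$ with $i\ge1$, then $K$ meets both $X^{i-1}$ and $T_i$. Only one out-neighbor of $v$ lies outside $P^i$, so $K$ contains a vertex $p\in P^i$. All out-neighbors of $p$ lie in $X^{i-1}$, so $K$ meets $X^{i-1}$. Only one in-neighbor of $p$ lies outside $Q^i$, so $K$ contains a vertex $q\in Q^i$. Only one out-neighbor of $q$ lies outside $T_i$, so $K$ meets $T_i$.
\end{proof}

Let $C$ be a cycle of $D$. After leaving $X_x$, it next meets $X$ in $U_x$. Hence the indices of the sets $X_x$ visited by $C$ form a closed walk of positive length in $H$, and so $C$ meets at least $g$ of these sets. In particular, $D$ has girth at least $g$. Choose a set $T$ of $d$ vertices of $C$ lying in $d$ different sets $X_y$. The corresponding $d$ vertices of $H$ have a common in-neighbor $x$, and then $T\subseteq U_x$.

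Suppose that a subdigraph $K$ with $\delta^0(K)\ge2$ avoids $C$. By Claim~\ref{c:and}, it avoids $X_x$. Moreover, if $K$ avoids $X_y$ and $wy$ is an arc of $H$, then $K$ avoids a $d$-element subset of $U_w$, and hence it avoids $X_w$. Since every vertex of $H$ can reach $x$, it follows that $K$ avoids $X$. But $K$ contains a cycle, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{pairs}}\label{s:pairs}

Let $m\ge2$ and let $U$ be a nonempty finite set. We define \emph{$m$-formulas} over $U$ recursively. Each $u\in U$ is an $m$-formula, and it is \emph{true} on a set $X\subseteq U$ if $u\in X$. Each list $(\varphi_1,\dots,\varphi_m)$ of $m$-formulas is an $m$-formula, and it is true on $X$ if $\varphi_j$ is true on $X$ for at least two indices $j$. A formula that is false on a set is false on all its subsets.

The next lemma is a classical argument, used for instance by Hirt and Maurer \cite{HM}. We include the short proof. Gadgets that simulate one degree requirement by another also appear in \cite{CPS}.

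\begin{lemma}\label{formula}
Let $\mathcal F$ be a family of subsets of $U$ such that no $m-1$ or fewer members of $\mathcal F$ cover $U$. Then some $m$-formula is false on every member of $\mathcal F$.
\end{lemma}
\begin{proof}
We use induction on $|\mathcal F|$. If $|\mathcal F|\le m-1$, take an element of $U$ that lies in no member. Otherwise choose distinct members $F_1,\dots,F_m$, and let $\varphi_j$ be false on every member of $\mathcal F\setminus\{F_j\}$. On each member of $\mathcal F$ at most one $\varphi_j$ is true, so $(\varphi_1,\dots,\varphi_m)$ is as required.
\end{proof}

Put $N=\binom{d^2}{d}$. A \emph{circuit} is a finite set of \emph{nodes}, obtained from a set of \emph{inputs} by repeating the following two operations.
\begin{itemize}
\item Choose nodes $y_1,\dots,y_d$, not necessarily distinct, and add a \emph{gate} with the list of \emph{children} $(y_1,\dots,y_d)$.
\item Choose a node $y$ and add a \emph{fan}, that is, a set of $N$ new nodes called \emph{probes}. Each of them has the single child $y$, which is called the \emph{base} of the fan.
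\end{itemize}
A set $\Lambda$ of nodes is \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item[(A1)] If a gate with children $(y_1,\dots,y_d)$ is in $\Lambda$, then $y_j\in\Lambda$ for at least two indices $j$.
\item[(A2)] If a probe is in $\Lambda$, then so is its child.
\item[(A3)] No fan is contained in $\Lambda$.
\end{enumerate}
The earliest node of a nonempty admissible set is an input. An admissible set of an extended circuit restricts to an admissible set of the original one.

Condition (A3) removes only one probe from each fan, and we do not know which. The key point is that this is enough to lower the number of children of a gate by one, and that the step can be repeated.

\begin{lemma}\label{circuit}
There is a circuit with a single input $\iota$ and a node $\omega\ne\iota$ such that $\iota$ is not a child of any gate and no admissible set contains $\omega$.
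\end{lemma}
\begin{proof}
We prove the following statement for $m=d,d-1,\dots,1$.
\begin{quote}
$(S_m)$ Let $y_1,\dots,y_m$ be nodes of a circuit, not necessarily distinct. The circuit can be extended so that, for some new node $z$, every admissible set containing $z$ contains $y_j$ for at least two indices $j$. Each child of a new node is new or is one of $y_1,\dots,y_m$. If $m<d$, then all children of new gates are new.
\end{quote}
For $(S_d)$, add a single gate. Now assume $(S_m)$, where $m\ge2$, and let $y_1,\dots,y_{m-1}$ be given. For each $j$ add a fan $\Phi_j$ with base $y_j$, and put
\[
U=\Phi_1\cup\dots\cup\Phi_{m-1},\qquad
\mathcal F=\{\Phi_j\setminus\{p\}:1\le j\le m-1,\ p\in\Phi_j\}.
\]
Each member of $\mathcal F$ is a proper subset of a single fan. Covering the $m-1$ fans therefore takes at least $2(m-1)\ge m$ members. By Lemma~\ref{formula}, some $m$-formula $\varphi$ over $U$ is false on every member of $\mathcal F$.

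Starting from the probes in $U$, apply $(S_m)$ once for each list occurring in $\varphi$, from the innermost lists outwards. We obtain a new node $z$ such that $\varphi$ is true on $\Lambda\cap U$ whenever $\Lambda$ is admissible and contains $z$. The only new nodes with an old child are the probes in $U$.

Let $\Lambda$ be an admissible set containing $y_j$ for at most one index $j$. By (A2), $\Lambda\cap U$ lies within a single fan $\Phi_j$, and by (A3) it is not the whole fan. So $\Lambda\cap U$ is contained in a member of $\mathcal F$. Then $\varphi$ is false on it, and $z\notin\Lambda$. This proves $(S_{m-1})$.

Finally, apply $(S_1)$ to the circuit consisting of a single input $\iota$, and put $\omega=z$. As there is only one index, no admissible set contains $\omega$.
\end{proof}

We now turn this circuit into a digraph. Let $\Phi_1,\dots,\Phi_n$ be its fans, and let $b_i$ be the base of $\Phi_i$. Take disjoint sets $W_1,\dots,W_n$ of $d^2$ vertices, and label the probes of $\Phi_i$ as $p(i,T)$, where $T$ runs over the $d$-element subsets of $W_i$. For each node $y\ne\iota$ take a set $Y_y=\{y^1,\dots,y^d\}$ of new vertices, and put $Y_\iota=Y_\omega$. Write $W=\bigcup_iW_i$ and $Y=\bigcup_yY_y$. Add the following vertices and arcs.
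\begin{enumerate}
\item[(R1)] If $z$ is a gate with children $(y_1,\dots,y_d)$, then every vertex of $Y_z$ sends an arc to each of the $d$ distinct vertices $y_1^1,y_2^2,\dots,y_d^d$.
\item[(R2)] If $p=p(i,T)$, then every vertex of $Y_p$ sends arcs to $d$ new vertices of its own, called \emph{out-testers over $W_i$}. Each of these sends arcs to all vertices of $T$.
\end{enumerate}
Since $\iota$ is not a child of a gate, the arcs in (R1) lead to earlier nodes and create no cycle.

\begin{lemma}\label{force}
Suppose that a vertex set $A$ meets $Y$ and satisfies the following conditions.
\begin{enumerate}
\item[(a)] If $A$ meets $Y_z$, where $z$ is a gate with children $(y_1,\dots,y_d)$, then $A$ meets $Y_{y_j}$ for at least two indices $j$.
\item[(b)] If $A$ meets $Y_{p(i,T)}$, then $A$ meets $T$.
\item[(c)] If $A$ meets $W_i$, then $A$ meets $Y_{b_i}$.
\end{enumerate}
Then $|W_i\setminus A|<d$ for some $i$.
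\end{lemma}
\begin{proof}
Suppose not, and let $\Lambda$ be the nonempty set of nodes $y$ with $A\cap Y_y\ne\emptyset$. Condition (a) gives (A1), and conditions (b) and (c) give (A2). For each $i$ there is a $d$-element set $T\subseteq W_i\setminus A$, and $p(i,T)\notin\Lambda$ by (b). This gives (A3). So $\Lambda$ is admissible, and hence it contains $\iota$. Since $Y_\iota=Y_\omega$, it contains $\omega$, contrary to Lemma~\ref{circuit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pairs}]
Let $D_1$ consist of the arcs in (R1) and (R2) and all arcs from $W_i$ to $Y_{b_i}$, for $1\le i\le n$. Every vertex has out-degree $d$. Let $A$ be the vertex set of a subdigraph of minimum out-degree at least $2$. Every cycle of $D_1$ meets $Y$, so $A$ meets $Y$. Conditions (a)--(c) of Lemma~\ref{force} are immediate from the construction. Hence $|W_i\setminus A|<d$ for some $i$.

For part (a), choose $d$ disjoint pairs in each $W_i$, which is possible since $d^2\ge2d$. Then $A$ contains one of the pairs.

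For part (b), divide each $W_i$ into $d$ classes of size $d$, and arrange all $nd$ classes in a cyclic order. In $D_2$, each class sends all arcs to the next class, and each vertex outside $W$ sends arcs to all vertices of one fixed class. Every cycle of $D_2$ passes through every class. It therefore has at least $d$ vertices in every $W_i$, and so it meets $A$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:main}

We keep the sets $W_i$ and $Y_y$, the out-testers, and the arcs in (R1) and (R2). We shall add a second structure which forces every subdigraph of minimum in-degree at least $2$ to contain $d$ vertices of every $W_i$. The two structures do not disturb each other, because a vertex that needs two neighbors on one side cannot rely on a single arc.

Fix $i$, and let $U$ be the family of $d$-element subsets of $W_i$. For $S\subseteq W_i$ with $|S|=d-1$, put $F_S=\{T\in U:T\cap S\ne\emptyset\}$. Any $d-1$ such sets $S$ leave at least $d^2-(d-1)^2\ge d$ vertices of $W_i$ uncovered. Hence no $d-1$ of the families $F_S$ cover $U$. By Lemma~\ref{formula}, some $d$-formula is false on every $F_S$. Regard it as a circuit $\mathcal C_i$ without fans, with an input $q(i,T)$ for every $T\in U$, and let $o_i$ be the node representing the whole formula. Then
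\begin{equation}\label{e:big}
\text{if $\Lambda$ is admissible in $\mathcal C_i$ and $o_i\in\Lambda$, then $\{T:q(i,T)\in\Lambda\}$ lies in no $F_S$.}
\end{equation}

For each node $u$ of each $\mathcal C_i$, take a set $Z_u=\{u^1,\dots,u^d\}$ of new vertices, and write $Z=\bigcup_uZ_u$. Add the mirror images of (R1) and (R2).
\begin{enumerate}
\item[(L1)] If $u$ is a gate with children $(u_1,\dots,u_d)$, then every vertex of $Z_u$ receives an arc from each of $u_1^1,u_2^2,\dots,u_d^d$.
\item[(L2)] If $q=q(i,T)$, then every vertex of $Z_q$ receives arcs from $d$ new vertices of its own, called \emph{in-testers over $W_i$}. Each of these receives arcs from all vertices of $T$.
\end{enumerate}
Join the two structures as follows, where indices are taken modulo $n$.
\begin{enumerate}
\item[(J1)] Every in-tester over $W_i$ sends arcs to all vertices of $Y_{b_i}$.
\item[(J2)] Every out-tester over $W_i$ receives arcs from all vertices of $Z_{o_{i-1}}$.
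\item[(J3)] All arcs from $Z$ to $Y$ are present.
\end{enumerate}
Let $D$ be the resulting digraph. Note that the vertices of $W_i$ send arcs only to in-testers over $W_i$, and receive arcs only from out-testers over $W_i$.

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the order: in-testers, $Z$, $Y$, out-testers. Every arc of $D-W$ goes forward in this order or lies inside $Z$ or $Y$, and both $D[Z]$ and $D[Y]$ are acyclic. So $D-W$ is acyclic. No vertex both sends an arc to $W$ and receives an arc from $W$, so $D$ is an oriented graph. Also $\delta^0(D)\ge d$ by construction.

\begin{claim}
$D$ is strongly $d$-connected.
\end{claim}
\begin{proof}
Delete fewer than $d$ vertices, and call the resulting digraph $D'$. Since $\delta^0(D')\ge1$ and $D-W$ is acyclic, every vertex of $D'$ can reach $W$ and can be reached from $W$ in $D'$. Let $w,w'$ be surviving vertices of $W$. By (L2), there are $d$ paths of length two from $w$ to $Z$ that share only $w$, and one of them survives. Likewise, by (R2), some path from $Y$ to $w'$ survives. By (J3), $w$ reaches $w'$.
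\end{proof}

Let $A$ and $B$ be the vertex sets of subdigraphs with $\delta^+\ge2$ and $\delta^-\ge2$, respectively. Each of them contains a cycle, and so each meets $W$.

\begin{claim}\label{c:A}
$|W_i\setminus A|<d$ for some $i$.
\end{claim}
\begin{proof}
The vertices of $Y$ and the out-testers send only the arcs in (R1) and (R2). This gives conditions (a) and (b) of Lemma~\ref{force}. If $A$ meets $W_i$, then it contains an in-tester over $W_i$. This in-tester has only one out-neighbor outside $Y_{b_i}$, so $A$ meets $Y_{b_i}$. This gives (c) and shows that $A$ meets $Y$. Now apply Lemma~\ref{force}.
\end{proof}

\begin{claim}\label{c:B}
$|W_i\cap B|\ge d$ for every $i$.
\end{claim}
\begin{proof}
Suppose that $B$ meets $W_{i+1}$. Then it contains an out-tester over $W_{i+1}$. This out-tester has only one in-neighbor outside $Z_{o_i}$, so $B$ meets $Z_{o_i}$.

The vertices of $Z$ and the in-testers receive only the arcs in (L1) and (L2). Hence the set $\Lambda$ of nodes $u$ of $\mathcal C_i$ with $B\cap Z_u\ne\emptyset$ is admissible, and $q(i,T)\in\Lambda$ implies $B\cap T\ne\emptyset$. If $W_i\cap B$ were contained in a set $S$ of $d-1$ vertices, then $\{T:q(i,T)\in\Lambda\}\subseteq F_S$, contrary to \eqref{e:big}. So $|W_i\cap B|\ge d$.

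In particular, $B$ meets $W_i$. Since $B$ meets $W$, we may repeat the argument around the cyclic order of indices.
\end{proof}

By Claims~\ref{c:A} and~\ref{c:B}, the sets $A$ and $B$ intersect.
\end{proof}

\section{Proof of Theorem~\ref{euler}}\label{s:euler}

We modify the digraph of Section~\ref{s:main} in four steps.

\medskip\noindent\emph{Step 1.}
Delete the arcs in (J3). At each tester keep only $d-1$ of its $d$ arcs in (J1) or (J2). Every tester now has in- and out-degree $d$. Every vertex of $W$ has in- and out-degree $d^2\binom{d^2-1}{d-1}$. The remaining steps do not change these degrees.

\medskip\noindent\emph{Step 2.}
Let $M$ and $M'$ be large integers. For each node $y\ne\iota$ of the first circuit, add new vertices $r_1,\dots,r_M$, called the \emph{feeder} of $Y_y$. Put $r_{M+j}=y^j$ for $1\le j\le d$, and add the arcs
\[
r_k\to r_{k+1},\ \dots,\ r_k\to r_{k+d}\qquad(1\le k\le M).
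\]
Each arc of type (R1) or (J1) that enters $Y_y$ is given a new head in this feeder, with different heads for different arcs.

Symmetrically, give each $Z_u$ a feeder of $M'$ vertices, with the displayed arcs reversed. Each arc of type (L1) or (J2) that leaves $Z_u$ is given a new tail in this feeder, with different tails for different arcs.

Let $R$ consist of $Y$ and its feeders, and let $L$ consist of $Z$ and its feeders. Both sets induce acyclic subdigraphs. Choose $M$ and $M'$ so that $R\setminus Y$ and $L\setminus Z$ have the same size.

\medskip\noindent\emph{Step 3.}
Add a perfect matching directed from $R\setminus Y$ to $L\setminus Z$.

Each vertex of $Y$ now has out-degree $d$ and in-degree at most $d$. Each vertex of $R\setminus Y$ has out-degree $d+1$ and in-degree at most $d+1$. The same holds for $Z$ and $L\setminus Z$ with the two degrees exchanged. Call the absolute difference between the two degrees of a vertex its \emph{deficit}. All vertices outside $R\cup L$ have deficit $0$, so the total deficits of $R$ and $L$ are equal. Call their common value $\Delta$. Every vertex of $R\setminus Y$ that is not one of the new heads chosen in Step~2 has positive deficit. By taking $M$ and $M'$ large, we may therefore assume that $\Delta>2(d+1)(d+2)$.

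\medskip\noindent\emph{Step 4.}
Add $\Delta$ arcs from $L$ to $R$, so that the number of new arcs at each vertex equals its deficit. Allow parallel arcs at first, and choose the new arcs so that the number of adjacent pairs of vertices is maximum.

Suppose that the ends of a new arc $uv$ are also joined by another arc, in either direction. Each vertex of $L$ has at most $d+2$ neighbors in $R$, and vice versa, and each vertex is incident with at most $d+1$ new arcs. Since $\Delta>2(d+1)(d+2)$, there is a new arc $u'v'$ such that $u'$ is not adjacent to $v$ and $v'$ is not adjacent to $u$. Replacing $uv$ and $u'v'$ by $uv'$ and $u'v$ increases the number of adjacent pairs, a contradiction. So Step~4 creates no parallel or opposite arcs.

\medskip
Let $D^*$ be the resulting oriented graph. Each of its vertices has equal in- and out-degree, and $\delta^0(D^*)\ge d$.

\begin{proof}[Proof of Theorem~\ref{euler}]
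Let $A$ and $B$ be the vertex sets of subdigraphs of $D^*$ with $\delta^+\ge2$ and $\delta^-\ge2$, respectively. If $A$ contains a vertex $r_k$ of the feeder of $Y_y$, then it contains one of $r_{k+1},\dots,r_{k+d}$, because $r_k$ has only one other out-neighbor. Repeating this, and arguing symmetrically for $B$, we obtain:
\begin{equation}\label{e:feed}
\begin{gathered}
\text{if $A$ meets the feeder of $Y_y$, then $A$ meets $Y_y$;}\\
\text{if $B$ meets the feeder of $Z_u$, then $B$ meets $Z_u$.}
\end{gathered}
\end{equation}

For a gate $z$ with children $(y_1,\dots,y_d)$, each vertex of $Y_z$ has exactly $d$ out-neighbors, the $j$th of which lies in the feeder of $Y_{y_j}$. An in-tester over $W_i$ has only one out-neighbor outside the feeder of $Y_{b_i}$. The arcs in (R2) are unchanged, and their tails send no other arcs. So \eqref{e:feed} gives conditions (a)--(c) of Lemma~\ref{force}. Since $D^*[L]$ is acyclic, $A$ contains a vertex of $R$, a vertex of $W$, or a tester. In each case $A$ meets $Y$. Hence $|W_i\setminus A|<d$ for some $i$.

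Symmetrically, $B$ meets $Z$, and for each $i$ the nodes $u$ of $\mathcal C_i$ with $B\cap Z_u\ne\emptyset$ form an admissible set. One of these sets is nonempty and so contains an input. Thus $B$ meets $W$, by (L2). An out-tester over $W_{i+1}$ has only one in-neighbor outside the feeder of $Z_{o_i}$. Using \eqref{e:feed}, the proof of Claim~\ref{c:B} now applies unchanged and gives $|W_i\cap B|\ge d$ for every $i$.

Therefore $A$ and $B$ intersect. Any component of $D^*$ is an Eulerian oriented graph with the required properties.
\end{proof}

\section{From semi-degrees to the Alon--Stiebitz problem and color degrees}\label{s:last}

We first derive the classification.

\begin{proof}[Proof of Corollary~\ref{class}]
Suppose that $\max\{a^+,b^+\}\ge2$ and $\max\{a^-,b^-\}\ge2$. If both entries of one pair are at least $2$, apply Theorem~\ref{cycle}, noting that the other subdigraph must contain a cycle. Otherwise one subdigraph must have $\delta^+\ge2$ and the other $\delta^-\ge2$, and Theorem~\ref{main} applies. In both cases $h(a,b)=\infty$.

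Now let $a=(s,1)$ and $b=(t,1)$. In a digraph with $\delta^+\ge s$, a strong component that no arc leaves has $\delta^+\ge s$ and $\delta^-\ge1$. Hence $h(a,b)\le F(s,t)$. For $t=1$, this is at most $4s$ by \cite{WZ}.

It remains to show that $F(s,t)\le h(a,b)$ when $s,t\ge2$. We may assume that $d=h(a,b)$ is finite. The complete digraph on $s+t+1$ vertices shows that $d\ge s+t+1$. Let $D$ be a digraph with $\delta^+(D)\ge d$. Add a set $P$ of $d^2$ vertices and a set $Q$ of $d$ vertices, with all arcs from $Q$ to $P$ and from $P$ to $V(D)$. Give each vertex of $P$ one out-neighbor in $Q$, so that each vertex of $Q$ has $d$ in-neighbors. The new digraph has $\delta^0\ge d$, so it contains disjoint subdigraphs of minimum out-degrees at least $s$ and $t$. Both meet $V(D)$, since $s,t\ge2$. No arc leaves $V(D)$, so their intersections $A$ and $B$ with $V(D)$ still have minimum out-degrees at least $s$ and $t$.

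As long as some vertex of $D$ outside $A\cup B$ has at least $s$ out-neighbors in $A$, add it to $A$. Then add all remaining vertices of $D$ to $B$. Each of these has at least $d-s+1\ge t$ out-neighbors in $B$. This gives the required partition of $V(D)$.
\end{proof}

We finish with edge-colored graphs. The \emph{color degree} of a vertex is the number of colors on the edges at it, and its \emph{monochromatic degree} is the largest number of edges of one color at it. Write $\delta^c(G)$ and $\delta^m(G)$ for the minima of these two degrees. By the theorem of Fujita, Li and Wang \cite{FLW}, $\delta^c(G)\ge5$ forces two disjoint subgraphs with $\delta^c\ge2$. Nothing of this kind holds when the two degrees are combined as follows.

\begin{corollary}\label{color}
For every positive integer $d$, there are edge-colored graphs $G_1$ and $G_2$, each with $\delta^c\ge d$ and $\delta^m\ge d$, such that:
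\begin{enumerate}
\item[(a)] every subgraph of $G_1$ with $\delta^c\ge3$ and $\delta^m\ge2$ meets every subgraph with $\delta^c\ge2$;
\item[(b)] every subgraph of $G_2$ with $\delta^c\ge3$ meets every subgraph with $\delta^m\ge2$.
\end{enumerate}
\end{corollary}
\begin{proof}
We use the construction from \cite{FLW}. Given an oriented graph $D$, replace each arc $uv$ by an edge of color $v$. In any subgraph, a vertex of out-degree $d^+$ and in-degree $d^-$ has color degree $d^+$ or $d^++1$, and its monochromatic degree lies between $d^-$ and $\max\{1,d^-\}$. So $\delta^c\ge3$ implies $\delta^+\ge2$, and $\delta^m\ge2$ implies $\delta^-\ge2$, while a subgraph with $\delta^c\ge2$ contains a cycle of $D$. For (a), take $D$ from Theorem~\ref{cycle} with $g=3$. For (b), take $D$ from Theorem~\ref{main}.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{main} does not give $F(2,2)=\infty$. At a vertex of $W$ it lets $A$ continue along outgoing arcs and $B$ along incoming arcs, and this keeps the two structures apart. If both parts are measured by out-degree, either of them may switch to the other structure at such a vertex.
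\end{remark}

\end{document}
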